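\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{\mathbb U}
\newcommand{\W}{\mathbb W}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Pp}{\mathsf P}
\newcommand{\E}{\mathsf E}
\newcommand{\ONE}{\mathbf 1}
\newcommand{\del}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Ub}{\overline U}
\newcommand{\ub}{\overline u}
\newcommand{\vb}{\overline v}

\begin{document}

\title{Stationary flows and their basins of attraction\\ for the randomly forced Burgers--Schwarzschild model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Burgers equation outside a Schwarzschild black hole, driven by a stationary ergodic velocity prescribed on a sphere surrounding the horizon. Bakhtin and LeFloch constructed a stationary attracting solution under the hypothesis that a certain time constant $\rho\le 0$ is strictly negative. Assuming nothing beyond ergodicity, we determine all stationary solutions. There is always a maximal one, whose velocity at infinity is $\sqrt{-2\rho}$, and there is exactly one accreting solution for each velocity at infinity below $-\sqrt{-2\rho}$. No others exist, except in a resonant regime, which we characterize and in which a one-parameter family of standing shocks appears. Away from resonance, we find the exact basin of pullback attraction of every stationary solution. At resonance, we find the exact basin of the maximal solution for convergence in probability. Resonance is impossible for non-constant forcing with independent values or generated by a finite Markov chain. We also determine when the fluid density is synchronized by the noise.
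\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and objectives}

We are concerned with the long-time behavior of a pressureless fluid which is injected at random near a black hole and is pulled back by gravity. For randomly forced Burgers equations, the expected behavior is the {\sl one-force-one-solution principle} (1F1S): once the conserved quantities are fixed, the past of the forcing determines a single velocity profile, and this profile attracts solutions started long ago. The principle was proved on the circle in \cite{EKMS}, on an interval with random boundary data in \cite{B07}, and on the line with Poissonian forcing in \cite{BCK}.

The Schwarzschild problem was introduced by Bakhtin and LeFloch \cite{BL}, who derived a Hopf--Lax--Oleinik formula for it. Their results depend on a constant $\rho\le0$, the least action per unit time of a long path with both ends on the boundary. Write $\nu=\sqrt{-2\rho}$. {\sl Assuming that $\rho<0$,} they construct a stationary global solution \cite[Theorem 5.2]{BL}. They show that it attracts the data whose mean velocity at infinity is strictly greater than $-\nu$, and that it is unique in this class \cite[Theorem 5.4]{BL}. Under a further hypothesis, a summable large deviation bound for the action, they show that its velocity tends to $\nu$ at infinity \cite[Theorem 5.5]{BL}. The case $\rho=0$, the threshold $-\nu$ itself, and data below the threshold are not treated there, and we know of no later work on them. The case $\rho=0$ is not a degenerate one. It occurs, for instance, whenever independent ejections are rare enough, however fast they may be.

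Our objective is to describe the whole picture for an {\sl arbitrary} stationary ergodic forcing. We prove the following.
\begin{itemize}
\item A maximal stationary solution $\ub$ always exists, and its velocity at infinity is $\nu$. No sign condition and no mixing condition is needed (Theorem~\ref{thm:exist}).
\item For each $p\in[-1,-\nu)$ there is exactly one stationary solution with velocity $p$ at infinity. Together with $\ub$, these are all the ergodic stationary solutions, unless the second-order term of the least action has a finite lower limit. In that {\sl resonant} regime, a one-parameter family of standing shocks must be added to the list (Theorem~\ref{thm:class}).
\item Away from resonance, $\ub$ attracts an initial velocity if and only if its lower mean at infinity is at least $-\nu$. Each of the other solutions attracts exactly the data that have the same mean as it does. At resonance, $\ub$ attracts in probability exactly the data whose integrated excess over the critical steady infall is $+\infty$ (Theorem~\ref{thm:basin}).
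\end{itemize}
Resonance does occur, for example for periodic forcing with $\rho<0$, so it cannot be left out of the statements. Proposition~\ref{prop:nores} excludes it for the usual random models.

The closest classification theorem that we know is the one of Das, Sorensen, and Yang \cite{DSY} for half-space geometric last-passage percolation. There too the set of slopes can have a gap, and an extreme solution is produced by a point source on the boundary. That model has independent weights and is exactly solvable, whereas here neither independence nor exact formulas are available. Steady states and steady shocks of the unforced equation are studied in \cite{LX}. Random shocks between two ordered stationary solutions of the viscous equation on the line are studied in \cite{DR}. The constant $-\rho$ is analogous to the effective flux limiter found in \cite{GIM} for time-periodic junction conditions.

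Our method is to describe all global solutions for each fixed realization of the forcing, and only then to use ergodicity. The description by one-sided minimizers and Busemann functions follows an idea from weak KAM theory \cite{Fathi} and max-plus potential theory \cite{AGW}; see \cite{BBS,RS} for recent results of this type on the KPZ fixed point. The accreting solutions are obtained by a version of Loynes' construction for queues \cite{Loynes}. When $\rho=0$, linear growth rates carry no information. What replaces them is the fact that an excursion of duration $\ell$ in the gravitational field costs an action of order $\ell^{1/3}$, combined with Tanny's zero-one law \cite{Tanny}.

The paper is organized as follows. Section~\ref{sec2} recalls the model and collects the properties of minimizers that we need. Section~\ref{sec3} is deterministic and describes all global solutions. Section~\ref{sec4} contains the statements and proofs for random forcing, including those for the fluid density. Section~\ref{sec5} gives a criterion against resonance, some examples, and the questions that remain open.

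\section{The model and its variational formula}\label{sec2}

\subsection{A change of radial variable}

Fix $M>0$ and $r_*>2M$. Set $a(r)=1-2M/r$, and let $u_E(r)=\sqrt{2M/r}$ be the escape velocity. The Euler--Schwarzschild model of \cite{BL} for the velocity $u$ and the integrated density $v$ is
\begin{equation}\label{eq:model}
\del_t\Big(\frac{u}{a^2}\Big)+\del_r\Big(\frac{u^2-u_E^2}{2a}\Big)=0,\qquad \del_tv+a\,u\,\del_rv=0,\qquad r>r_*,
\end{equation}
with boundary data $u=\phi(t)$ and $v=\psi(t)$ at $r=r_*$. The first equation is the Burgers--Schwarzschild equation. Until Section~\ref{sec4}, $\phi:\R\to(-1,1)$ is any measurable function. Our phase space $\U$ consists of the measurable functions $w:[r_*,+\infty)\to[-1,1]$, modulo null sets, with the topology of $L^1_\loc$. Including the values $\pm1$ only enlarges the class of solutions that we classify.

Define a new coordinate $x\in\R_+$ and a function $V$ by
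\[
x(r)=\int_{r_*}^r a^{-3/2}\,dr',\qquad V(x(r))=\frac{M}{r-2M}.
\]
Then $x/r\to1$ at infinity. The function $V$ is smooth and comparable to $(1+x)^{-1}$, with $V'<0$ and $V''$ bounded. A {\sl potential} of $w\in\U$ is a function $W$ with $W(x(r))=W(0)+\int_{r_*}^ra^{-2}w\,dr'$, that is, $W'=w/\sqrt a$. Since $1/a=1+2V$, the set of potentials is $\W=\{W:\ |W'|\le\sqrt{1+2V}\}$. In these variables the velocity equation becomes $\del_tU+\frac12(\del_xU)^2=V$. We put
\[
g(t)=\frac{\phi_+(t)^2}{2a(r_*)}\ge0,\qquad f(t)=g(t)-V(0)=\frac{\phi_+(t)^2-u_E(r_*)^2}{2a(r_*)}<\frac12 .
\]
The {\sl free action} and the {\sl action} of an absolutely continuous path $\gamma:[s,t]\to\R_+$ are
\[
\Ac_0(\gamma)=\int_s^t\Big(\frac{\dot\gamma^2}{2}+V(\gamma)\Big)d\tau,\qquad
\Ac(\gamma)=\Ac_0(\gamma)-\int_s^tg\,\ONE_{\gamma=0}\,d\tau .
\]
Their infima over paths from $(s,y)$ to $(t,x)$ are denoted by $A_0(s,y;t,x)$ and $A(s,y;t,x)$, and we write $S(s,t)=A(s,0;t,0)$. As in \cite{BL}, the solution with initial potential $W\in\W$ at time $s$ is defined by the Hopf--Lax--Oleinik formula
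\begin{equation}\label{eq:HLO}
U(t,x)=\Psi^{s,t}W(x)=\inf_{\gamma(t)=x}\big\{W(\gamma(s))+\Ac(\gamma)\big\}.
\end{equation}
The corresponding velocity is denoted by $\Phi^{s,t}w$. The substitution $\dot\gamma=u/\sqrt a$ shows that $\Ac$ is the action $K+P-B$ of \cite[Section 5.1]{BL}. In that paper the paths are required to consist of characteristic arcs and stays on the boundary. By Lemma~\ref{lem:basic} below, minimizers have this form in any case.

\subsection{Characteristic curves and the cost of excursions}

A {\sl characteristic} is a solution of $\ddot\gamma=V'(\gamma)$. It is strictly concave, and its {\sl energy} $\dot\gamma^2/2-V(\gamma)$ is constant. For $\lambda\in[0,1/2]$, set
\[
p_\lambda=\sqrt{2(\lambda+V)},\qquad W_\lambda(x)=\int_0^xp_\lambda\,dy,\qquad T_\lambda(x)=\int_0^x\frac{dy}{p_\lambda},\qquad L=p_{1/2}(0).
\]
The characteristics of energy $\lambda$ satisfy $\dot\gamma=p_\lambda(\gamma)$ ({\sl outgoing}) or $\dot\gamma=-p_\lambda(\gamma)$ ({\sl infalling}). Those of energy $1/2$ are light rays, and $W_{1/2}$ is a potential of the constant $1$. The function $-W_\lambda$ is a potential of the {\sl steady infall}
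\[
z_\lambda(r)=-\sqrt{1-(1-2\lambda)a(r)} .
\]
Note that $z_0=-u_E$ and that $z_\lambda\to-\sqrt{2\lambda}$ at infinity. We will often use the identity
\begin{equation}\label{eq:calib}
\tfrac12\dot\gamma^2+V(\gamma)+\lambda=\pm p_\lambda(\gamma)\dot\gamma+\tfrac12\big(\dot\gamma\mp p_\lambda(\gamma)\big)^2 .
\end{equation}
For a path from $y$ to $x$ with duration $\ell$ and maximum $H$, we have
\begin{equation}\label{eq:lower}
\Ac_0(\gamma)+\lambda\ell\ge2W_\lambda(H)-W_\lambda(x)-W_\lambda(y),\qquad
\Ac_0(\gamma)\ge\ell V(H),\qquad \Ac_0(\gamma)\ge\frac{(x-y)^2}{2\ell}.
\end{equation}
Almost everywhere on $\{\gamma=0\}$ we have $\dot\gamma=0$, so that the integrand of $\Ac$ equals $-f>-1/2$ there. Hence \eqref{eq:calib} also gives
\begin{equation}\label{eq:light}
\Ac(\gamma)+\ell/2\ge|W_{1/2}(x)-W_{1/2}(y)|,
\end{equation}
with equality for light rays.

\begin{lemma}\label{lem:exc}
Let $\mu(\ell)=\min(\ell,\ell^{1/3})$.
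\begin{enumerate}
\item There are constants $0<c_0\le C_0$ such that, for all $H,\ell\ge0$ and all paths from $y$ to $x$ of duration $\ell$,
\[
W_0(H)+\ell V(H)\ge c_0\mu(\ell),\qquad \Ac_0(\gamma)+W_0(x)+W_0(y)\ge c_0\mu(\ell),\qquad S(s,s+\ell)\le C_0\mu(\ell).
\]
\item Consider characteristics with durations $\ell_n\to+\infty$ and energies $\lambda_n\le1/2$, with one endpoint in a bounded set and the other at $y_n$. Then $y_n/\ell_n-\sqrt{2(\lambda_n)_+}\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. For $H\ge1$, the quantities $W_0(H)$ and $T_0(H)$ are comparable to $H^{1/2}$ and $H^{3/2}$. The first inequality follows by comparing $H$ with $\max(1,\ell^{2/3})$. For the second, add the first two bounds in \eqref{eq:lower} with $\lambda=0$, and decrease $c_0$. For the third, either stay on the boundary, at a cost of at most $V(0)\ell$, or choose $H$ with $2T_0(H)=\ell$ and travel to $H$ and back with speed $p_0$, at a cost of $2W_0(H)$.

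2. Fix $\lambda>0$. To go from $x$ to $y$, a characteristic of energy at most $\lambda$ takes a time at least $|T_\lambda(y)-T_\lambda(x)|$. One of energy at least $\lambda$ is monotone and takes at most this time. Since $T_\lambda(y)\sim y/\sqrt{2\lambda}$, the claim follows along every subsequence on which $(\lambda_n)_+$ converges.
\end{proof}

\subsection{Properties of minimizers}

A solution $U$ satisfies $U(t,\gamma(t))\le U(\tau,\gamma(\tau))+\Ac(\gamma)$ for every path $\gamma$ on $[\tau,t]$. We call $\gamma$ a {\sl minimizer for $U$} if equality holds. A {\sl global solution} is a function $U$ on $\R\times\R_+$ such that $U(t,\cdot)\in\W$ and $U(t,\cdot)=\Psi^{s,t}U(s,\cdot)$ for all $s<t$. We use the same name for its velocity $u$, which determines $U$ up to one additive constant. The next two lemmas adapt standard facts to our setting.

\begin{lemma}\label{lem:basic}
Let $U$ be given by \eqref{eq:HLO}, with $W\in\W$.
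\begin{enumerate}
\item The infimum is attained, and $\Psi^{t,t'}\Psi^{s,t}=\Psi^{s,t'}$. A minimizer is a characteristic wherever it is positive.
\item We have $U(t,\cdot)\in\W$, and $U$ is Lipschitz in $(t,x)$ with a constant depending only on $M$ and $r_*$. Minimizers satisfy $|\dot\gamma|\le p_{1/2}(\gamma)\le L$.
\item If a minimizer $\gamma$ ends at $(t,x)$ with $x>0$, then
\[
U(t,x+h)\le U(t,x)+\dot\gamma(t)h+Kh^2,\qquad |h|\le x/2,
\]
where $K$ depends only on lower bounds for $x$ and $t-s$. If $\gamma$ continues beyond time $t$ as a minimizer, then $\del_xU(t,x)$ exists and equals $\dot\gamma(t)$.
\item Let $U^n$ be solutions started at times $s_n\to-\infty$, with $U^n(0,0)=0$. Then a subsequence converges locally uniformly to a global solution $U$. Minimizers for $U^n$ ending at a given point converge, along a further subsequence, to a minimizer for $U$ defined on a half-line.
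\end{enumerate}
\end{lemma}

\begin{proof}
1. The functional is coercive on $H^1$. It is weakly lower semicontinuous by Fatou's lemma, because $g\ge0$ is bounded and $\ONE_{\{0\}}$ is upper semicontinuous. The other claims follow from concatenation and from the Euler--Lagrange equation.

2 and 3. Let $\gamma$ be a minimizer ending at $(t,x)$. Take $x'\ne x$ and let $\sigma$ be the sign of $x'-x$. Follow the light ray $\dot\eta=\sigma p_{1/2}(\eta)$ backward from $(t,x')$ until the time $\tau$ at which it meets $\gamma$, or until $\tau=s$. It cannot leave $\R_+$ earlier. In both cases
\[
U(\tau,\eta(\tau))-U(\tau,\gamma(\tau))\le\sigma\big(W_{1/2}(\eta(\tau))-W_{1/2}(\gamma(\tau))\big).
\]
Applying \eqref{eq:light} on $[\tau,t]$ to $\gamma$, and with equality to $\eta$, we obtain $U(t,x')-U(t,x)\le|W_{1/2}(x')-W_{1/2}(x)|$. Thus $U(t,\cdot)\in\W$. Constant paths give $\del_tU\le V(0)$, and \eqref{eq:light} gives $\del_tU\ge-1/2$.

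Suppose now that $x>0$ and that $\gamma>0$ on $[t-\delta,t]$. Add to $\gamma$ on this interval the affine function going from $0$ to $h$. This proves the inequality in Part 3 for small $h$, with $K=O(\delta+1/\delta)$. Hence $|\dot\gamma(t)|\le p_{1/2}(x)$. The same applies to all subpaths, which completes Part 2. We may therefore take $\delta=\min(1,t-s,x/(4L))$ and $|h|\le x/2$. If $\gamma$ continues, the same perturbation on $[t,t+\delta]$ gives the reverse inequality up to $O(h^2)$.

4. This follows from the Lipschitz bounds, the Arzel\`a--Ascoli theorem, and the lower semicontinuity of $\Ac$.
\end{proof}

Part 3 has the following consequence. Suppose that $U^n(t,\cdot)$ converges locally uniformly, up to constants, to a function which is differentiable at $x>0$. Then the terminal velocities of the minimizers ending at $(t,x)$ converge to its derivative. In particular, the velocity fields converge in $\U$.

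\begin{lemma}\label{lem:comp}
Let $U^1,U^2$ be solutions on $[s,t]$, and let $D=U^2-U^1$.
\begin{enumerate}
\item The function $D$ is nondecreasing along minimizers for $U^2$, and nonincreasing along minimizers for $U^1$.
\item If $D(s,\cdot)$ is nondecreasing, then so is $D(t,\cdot)$, and $D(t,0)\ge D(s,0)$. In particular, $\Phi^{s,t}$ preserves order.
\item Suppose that, for both $i=1,2$, some minimizer for $U^i$ ending at $(t,R)$ touches the boundary. Then $D(t,\cdot)$ is constant on $[0,R]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 is immediate from the definition of a minimizer. Let $\gamma_1,\gamma_2$ be minimizers for $U^1,U^2$ ending at $(t,x_1)$ and $(t,x_2)$. By Part 1, we have $D(t,x_1)\le D(t,x_2)$ whenever
\begin{equation}\label{eq:meet}
D(\tau,\gamma_1(\tau))\le D(\tau,\gamma_2(\tau))\quad\text{for some }\tau .
\end{equation}
In Part 2, if $x_1<x_2$, then the paths either meet or satisfy $\gamma_1(s)<\gamma_2(s)$, so \eqref{eq:meet} holds. Taking $x_2=0$ also gives $D(t,0)\ge D(s,\gamma_2(s))\ge D(s,0)$.

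In Part 3, a minimizer for $U^i$ ending in $[0,R]$ meets the given one no earlier than the latter's visit to the boundary, unless it touches the boundary itself. It can then be continued backward along the given one. So for any $x_1,x_2\in[0,R]$ we may choose $\gamma_1$ and $\gamma_2$ so that both touch the boundary. Two such paths must meet, and \eqref{eq:meet} holds again.
\end{proof}

We record three more formulas. Let $F(T,\cdot)$ be the {\sl free solution} at time $T$ with initial potential $W$ at time $0$, that is, the solution for $g\equiv0$. Cutting a path at its first or last visit to the boundary gives
\begin{align}
\Psi^{s,t}W(x)&=\min\Big\{F(t-s,x),\ \inf_{s\le\tau\le t}\big[F(\tau-s,0)+A(\tau,0;t,x)\big]\Big\},\label{eq:first}\\
A(s,0;t,x)&=\inf_{s\le\tau\le t}\big[S(s,\tau)+A_0(\tau,0;t,x)\big].\label{eq:last}
\end{align}
Moreover,
\begin{equation}\label{eq:cone}
\Psi^{s,t}W_{1/2}(x)=A(s,0;t,x)\qquad\text{if }T_{1/2}(x)\le t-s .
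\end{equation}
Indeed, a path ending at such a point meets the light ray issued from $(s,0)$. By \eqref{eq:light}, replacing its initial part by that ray does not increase $W_{1/2}(\gamma(s))+\Ac(\gamma)$. It follows from \eqref{eq:cone} that $|A(s,0;t,x)-S(s,t)|\le W_{1/2}(x)$ in this range. It also follows that $S(s,t)$ is uniformly Lipschitz in $t$ and, by time reversal, in $s$.

\section{Global solutions for arbitrary boundary data}\label{sec3}

\subsection{The maximal solution and the accreting solutions}

\begin{proposition}\label{prop:max}
The limit
\begin{equation}\label{eq:Ubar}
\Ub(t,x)=\lim_{s\to-\infty}\big[A(s,0;t,x)-S(s,0)\big]
\end{equation}
exists and is a global solution. Its velocity is $\ub(t)=\lim_{s\to-\infty}\Phi^{s,t}1$. We have $\ub\ge-u_E$, and $u\le\ub$ for every global solution $u$.
\end{proposition}

\begin{proof}
Since $\Phi^{s',s}1\le1$ and order is preserved, $\Phi^{s,t}1$ decreases as $s\to-\infty$, and it dominates $u(t)$ for every global solution $u$. All limit points of $\Psi^{s,t}W_{1/2}(x)-\Psi^{s,0}W_{1/2}(0)$ are therefore global solutions with the same velocity and the same value at $(0,0)$. Thus they coincide, and \eqref{eq:cone} gives \eqref{eq:Ubar}.

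The last arc of a path realizing $A(s,0;t,x)$, $x>0$, starts on the boundary. A characteristic with $\dot\gamma(t)\le-p_0(x)$ is infalling throughout its past, so it cannot be such an arc. Hence $\del_xA(s,0;t,x)>-p_0(x)$ for almost every $x$ in the range of \eqref{eq:cone}. In the limit, $\ub\ge-u_E$.
\end{proof}

For $\lambda\in[0,1/2]$, the function $Z_\lambda(t,x)=-\lambda t-W_\lambda(x)$ is a global solution of the free problem, by \eqref{eq:calib}. By \eqref{eq:first}, $\Psi^{s,t}Z_\lambda(s,\cdot)$ decreases as $s\to-\infty$ to
\begin{equation}\label{eq:Ulambda}
U_\lambda(t,x)=\min\Big\{Z_\lambda(t,x),\ \inf_{s\le t}\big[-\lambda s+A(s,0;t,x)\big]\Big\}.
\end{equation}
By Lemma~\ref{lem:basic}, either $U_\lambda\equiv-\infty$ or $U_\lambda$ is a global solution. In the second case we call $\lambda$ {\sl admissible}, and we call the velocity $u_\lambda$ of $U_\lambda$ the {\sl accreting solution} of energy $\lambda$. On the boundary,
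\[
U_\lambda(t,0)=-\lambda t-Q_\lambda(t),\qquad Q_\lambda(t)=\sup_{s\le t}\big[-S(s,t)-\lambda(t-s)\big]\ge0 .
\]
So $\lambda$ is admissible if and only if $Q_\lambda(0)<+\infty$. In that case $Q_\lambda$ is Lipschitz. By \eqref{eq:last}, the infimum in \eqref{eq:Ulambda} equals $Z_\lambda+J_\lambda$, where
\begin{equation}\label{eq:J}
J_\lambda(t,x)=\inf_{\ell\ge0}\big[\lambda\ell+W_\lambda(x)+A_0(t-\ell,0;t,x)-Q_\lambda(t-\ell)\big].
\end{equation}

\subsection{A representation of all global solutions}

For a global solution, every point is the endpoint of a {\sl one-sided minimizer} $\gamma:(-\infty,t]\to\R_+$. We call $\gamma$ {\sl recurrent} if it visits the boundary at arbitrarily negative times. Otherwise, $\gamma$ is a positive and strictly concave characteristic on some half-line $(-\infty,\tau]$. It is then decreasing and unbounded there, so its energy $\lambda$ lies in $[0,1/2]$. In this case we say that $\gamma$ {\sl comes from infinity with energy $\lambda$.}

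\begin{theorem}[Representation of global solutions]\label{thm:rep}
Let $U$ be a global solution, and let $\gamma$ be a one-sided minimizer for $U$ ending at $(t,x)$.
\begin{enumerate}
\item If $\gamma$ is recurrent, then $U-\Ub$ attains its maximum over $\R\times\R_+$ at $(t,x)$.
\item If $\gamma$ comes from infinity with energy $\lambda$, then $\lambda$ is admissible and $U-U_\lambda$ attains its maximum over $\R\times\R_+$ at $(t,x)$.
\end{enumerate}
Consequently, the global solutions are exactly the real-valued functions of the form
\[
\min\Big\{b_*+\Ub,\ \inf_{\lambda\text{ admissible}}(b_\lambda+U_\lambda)\Big\},\qquad b_*,b_\lambda\in(-\infty,+\infty].
\]
\end{theorem}

\begin{proof}
1. If $\gamma(s)=0$, then $U(t,x)=U(s,0)+A(s,0;t,x)$, while $U(t',x')\le U(s,0)+A(s,0;t',x')$ for $t'>s$. Subtract, and let $s\to-\infty$ along the zeros of $\gamma$. By \eqref{eq:Ubar}, $U(t',x')-U(t,x)\le\Ub(t',x')-\Ub(t,x)$.

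2. By \eqref{eq:calib}, there is a constant $b$ such that $U=b+Z_\lambda$ at $(s,\gamma(s))$ for all sufficiently negative $s$. Fix $(t',x')$, and let $\eta$ be the infalling characteristic of energy $\lambda$ ending there. Since the equation of motion is autonomous, $\eta(s+\delta)=\gamma(s)$ for some fixed $\delta\in\R$ and all sufficiently negative $s$. An affine change of time turns $\eta|_{[s+\delta,t']}$ into a path $\zeta$ from $(s,\gamma(s))$ to $(t',x')$ with $\dot\zeta=-\big(1-\frac{\delta}{t'-s}\big)p_\lambda(\zeta)$. By \eqref{eq:calib},
\[
U(t',x')\le U(s,\gamma(s))+\Ac_0(\zeta)\le b+Z_\lambda(t',x')+\frac{L^2\delta^2}{2(t'-s)} .
\]
Thus $U\le b+Z_\lambda$ everywhere. Applying $\Psi^{s,t'}$ and letting $s\to-\infty$ gives $U\le b+U_\lambda$, so $\lambda$ is admissible. Since $U_\lambda\le Z_\lambda$, we have $U-U_\lambda=b$ at $(s,\gamma(s))$ for sufficiently negative $s$. By Lemma~\ref{lem:comp}(1), the same holds at $(t,x)$.

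The representation follows by taking $b_*=\sup(U-\Ub)$ and $b_\lambda=\sup(U-U_\lambda)$. The converse holds because $\Psi^{s,t}$ commutes with infima, and because a real-valued infimum of elements of $\W$ belongs to $\W$.
\end{proof}

\section{Ergodic theory under random boundary forcing}\label{sec4}

\subsection{Stationary solutions of the velocity equation}

From now on, $(\theta^t)$ is an ergodic measure-preserving flow on a probability space $(\Omega,\mathcal F,\Pp)$, and $\phi(t)=\phi(\theta^t\omega)\in(-1,1)$ and $\psi(t)=\psi(\theta^t\omega)$. This is the setting of \cite{BL}, and we make no other assumption. The process $S$ is subadditive and satisfies $-\int_s^tf_+\le S(s,t)\le C_0\mu(t-s)$. By Kingman's theorem \cite{Kingman} (see also \cite[Proposition 5.1]{BL}), there is a constant $\rho\in(-1/2,0]$ such that $S(s,t)/(t-s)\to\rho$ almost surely as $s\to-\infty$. We set
\[
\kappa=-\rho,\qquad\nu=\sqrt{2\kappa},\qquad X(s,t)=S(s,t)+\kappa(t-s),\qquad\Lambda=\liminf_{s\to-\infty}X(s,0).
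\]
Since $S$ is Lipschitz, the events $\{\Lambda=\pm\infty\}$ are invariant. So exactly one of the following cases holds almost surely.

\begin{definition}
The forcing is in the {\em outflow regime} if $\Lambda=-\infty$, in the {\em resonant regime} if $\Lambda$ is finite, and in the {\em accretion regime} if $\Lambda=+\infty$.
\end{definition}

Almost surely, every $\lambda\in(\kappa,1/2]$ is admissible and no $\lambda<\kappa$ is admissible. The value $\kappa$ is admissible if and only if $\Lambda>-\infty$.

By a {\sl stationary solution} we mean a random global solution $u$, possibly defined on an extension of $\Omega$, such that the pair $(\phi(t),u(t))_{t\in\R}$ is stationary. This includes the solutions of the form $u(t)=u_{\theta^t\omega}$ considered in \cite{BL}. By construction, $\ub$ and the $u_\lambda$ are of this form, and their values at time $t$ depend only on the forcing before $t$. For pointwise statements we use right-continuous representatives.

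\begin{theorem}[Existence and behavior at infinity]\label{thm:exist}
In every regime, $\ub$ is a stationary solution and, with probability $1$,
\[
\lim_{r\to+\infty}\ub(t,r)=\sqrt{-2\rho},\qquad t\in\R .
\]
For every admissible $\lambda$, $u_\lambda$ is a stationary solution. With probability $1$, for every $t$, it coincides with the steady infall $z_\lambda(r)$ for all sufficiently large $r$.
\end{theorem}

When $\kappa$ is admissible, we define the {\sl standing shocks} $u^{(b)}$, for $b\in[0,+\infty]$, by
\begin{equation}\label{eq:shock}
u^{(b)}(t,r)=\begin{cases}\ub(t,r)&\text{if }\int_{r_*}^ra^{-2}(\ub-u_\kappa)(t,r')\,dr'<b,\\ u_\kappa(t,r)&\text{otherwise.}\end{cases}
\end{equation}
Thus $u^{(0)}=u_\kappa$ and $u^{(\infty)}=\ub$.

\begin{theorem}[Classification of stationary solutions]\label{thm:class}
\
\begin{enumerate}
\item In the outflow and resonant regimes, all one-sided minimizers for $\Ub$ are recurrent, almost surely. In the accretion regime, $\rho=0$ and $\ub=u_0$.
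\item In the outflow and accretion regimes, every stationary solution is almost surely equal to $\ub$ or to $u_\lambda$ for some $\lambda\in(\kappa,1/2]$.
\item In the resonant regime, the $u^{(b)}$ with $b\in[0,+\infty]$ are distinct stationary solutions. Every stationary solution is almost surely equal to one of them or to $u_\lambda$ for some $\lambda\in(\kappa,1/2]$.
\end{enumerate}
In Parts 2 and 3, the member of the list that is selected is invariant under time shifts. It is therefore deterministic if $(\phi,u)$ is ergodic, and in particular if $u(t)=u_{\theta^t\omega}$.
\end{theorem}

Away from resonance, the possible velocities at infinity thus form the set $[-1,-\nu)\cup\{\nu\}$, and each of them is attained by exactly one solution.

We turn to attraction. For $w\in\U$, let $m_-(w)$ and $m_+(w)$ be the lower and upper limits of $r^{-1}\int_{r_*}^rw$ as $r\to+\infty$. Besides the topology of $\U$, we use the stronger metric $d$ of \cite{BL}. Convergence in $d$ means that, on each bounded interval, the functions eventually {\sl coincide} with their limit.

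\begin{theorem}[Basins of attraction]\label{thm:basin}
The following statements concern the limit $s\to-\infty$. Except for 3(b), they hold on a single event of probability $1$, for all $w\in\U$ and all $\lambda$ at once.
\begin{enumerate}
\item In every regime, for $\lambda\in(\kappa,1/2]$,
\[
\Phi^{s,0}w\to u_\lambda(0)\ \text{ in }\U\quad\Longleftrightarrow\quad m_-(w)=m_+(w)=-\sqrt{2\lambda}.
\]
\item In the outflow and accretion regimes,
\[
\Phi^{s,0}w\to\ub(0)\ \text{ in }\U\quad\Longleftrightarrow\quad m_-(w)\ge-\sqrt{-2\rho}.
\]
In the outflow regime, the convergence then holds in $d$.
\item In the resonant regime, let $I(r)=\int_{r_*}^ra^{-2}(w-z_\kappa)\,dr'$.
\begin{enumerate}
\item If $m_-(w)\ge-\nu$, then every limit point of $\Phi^{s,0}w$ is one of the $u^{(b)}(0)$.
\item If $I(r)\to+\infty$, then $\Phi^{s,0}w\to\ub(0)$ in probability, in the metric $d$. Otherwise there is no convergence to $\ub(0)$ in probability, even in $\U$.
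\item If $\liminf_{r\to+\infty}I(r)/\int_{r_*}^r|z_\kappa|>0$, then $\Phi^{s,0}w\to\ub(0)$ in $d$.
\end{enumerate}
\end{enumerate}
\end{theorem}

When $\rho<0$, the condition in 3(c) reads $m_-(w)>-\nu$, so Parts 2 and 3(c) contain \cite[Theorem 5.4]{BL}. When $\rho=0$, it reads $\liminf I(r)/\sqrt r>0$, which covers all integrable data and all nonnegative data. Note also that an almost sure pullback limit generates a stationary solution. Hence, away from resonance, the data not covered by Parts 1 and 2 have no almost sure limit at all.

\subsection{Proofs of Theorems~\ref{thm:exist} and~\ref{thm:class}}

The second assertion of the following lemma is a case of Tanny's zero-one law \cite{Tanny}. We include a short proof.

\begin{lemma}\label{lem:tanny}
Let $Y\ge0$ be a finite stationary process whose paths have a deterministic Lipschitz constant. Then, almost surely, $Y(t)=o(|t|)$ as $t\to\pm\infty$. If in addition $Y(s)\le Y(t)+C_0(t-s)^{1/3}$ for all $s<t$, then, almost surely, $Y(t)=o(|t|^{1/3})$ as $t\to-\infty$.
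\end{lemma}

\begin{proof}
Let $(Y_n)$ be a finite stationary sequence with $Y_{n+1}-Y_n\le K$. Birkhoff's theorem, applied to the increments, shows that $Y_n/n$ converges almost surely in $[-\infty,K]$. The limit is $0$, because $Y_n/n\to0$ in probability. This proves the first assertion. For the second, take $K=4C_0^3$ and
\[
Y_n=\sup_{j\ge0}\big[Y(-n-j)^3-Kj\big].
\]
The hypothesis gives $Y_n\le4Y(-n)^3<+\infty$, and clearly $Y_{n+1}\le Y_n+K$. Hence $Y(-n)^3\le Y_n=o(n)$.
\end{proof}

Subadditivity gives
\begin{equation}\label{eq:Qsub}
Q_\lambda(s)\le Q_\lambda(t)+S(s,t)+\lambda(t-s),\qquad s<t .
\end{equation}
Since $Q_\lambda$ is monotone in $\lambda$, Lemmas~\ref{lem:exc} and~\ref{lem:tanny} show that, with probability $1$, for all admissible $\lambda$,
\begin{equation}\label{eq:growth}
Q_\lambda(t)=o(|t|)\quad(t\to\pm\infty),\qquad Q_0(t)=o(|t|^{1/3})\quad(t\to-\infty).
\end{equation}
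The second relation applies only if $0$ is admissible. Next, $W_\lambda(x)+A_0(t-\ell,0;t,x)$ is bounded below both by $W_\lambda(x)$ and by $c_0\mu(\ell)$. Thus \eqref{eq:J} yields
\[
J_\lambda(t,x)\ge\tfrac12W_\lambda(x)+\inf_{\ell\ge0}\big[\lambda\ell+\tfrac12c_0\mu(\ell)-Q_\lambda(t-\ell)\big].
\]
The infimum is finite by \eqref{eq:growth}. Therefore
\begin{equation}\label{eq:layer}
\lim_{x\to+\infty}J_\lambda(t,x)=+\infty,\qquad\text{and}\qquad U_\lambda(t,x)=Z_\lambda(t,x)\ \text{ for large }x .
\end{equation}

\begin{lemma}\label{lem:flux}
Almost surely, $\Ub(t,0)/t\to-\kappa$ as $t\to\pm\infty$. If $\kappa$ is admissible, then $\Ub(t,0)=U_\kappa(t,0)+Q_\kappa(0)$ for all $t$.
\end{lemma}

\begin{proof}
The function $\Ub(\cdot,0)$ is Lipschitz and has stationary increments. So $\Ub(t,0)/t$ tends to the same constant $-c$ at $\pm\infty$. From $\Ub(0,0)\le\Ub(s,0)+S(s,0)$ we get $c\ge\kappa$. Let $\lambda$ be admissible. Since $\ub\ge u_\lambda$, Lemma~\ref{lem:comp}(2) shows that $\Ub(t,0)-U_\lambda(t,0)$ is nondecreasing in $t$. By \eqref{eq:growth}, its asymptotic slope is $\lambda-c$. Hence $c\le\lambda$, and letting $\lambda\downarrow\kappa$ gives $c=\kappa$.

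If $\kappa$ is admissible, then the increments of $\Ub(t,0)-U_\kappa(t,0)$ are stationary and nonnegative, and they have mean zero. So they vanish.
\end{proof}

The next lemma is the main step in separating the resonant regime from the accretion regime.

\begin{lemma}\label{lem:rec}
Suppose that $\kappa$ is admissible. There is a finite stationary process $N$ such that the following holds almost surely. If a recurrent minimizer for some global solution passes through $(t,0)$, then
\[
X(\sigma,t)\le N(\sigma)\qquad\text{for all }\sigma\le t .
\]
In particular, no recurrent minimizer exists in the accretion regime.
\end{lemma}

\begin{proof}
Write $Q=Q_\kappa$, and define
\[
N(\sigma)=\frac{C_0}{c_0}\sup\big\{Q(s):\ s\le\sigma,\ Q(s)\ge\kappa(\sigma-s)+c_0\mu(\sigma-s)\big\}.
\]
The set of such $s$ contains $\sigma$, and it is bounded by \eqref{eq:growth}. So $N$ is finite and stationary.

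Let $\gamma$ be a recurrent minimizer for $U$, with $\gamma(t)=0$. By Theorem~\ref{thm:rep}, $U-\Ub$ is constant along $\gamma$, so $\gamma$ is also a minimizer for $\Ub$. By Lemma~\ref{lem:flux}, any two zeros $s\le s'$ of $\gamma$ satisfy
\begin{equation}\label{eq:zeros}
\Ac(\gamma|_{[s,s']})+\kappa(s'-s)=X(s,s')=Q(s)-Q(s').
\end{equation}
Given $\sigma\le t$, let $s\le\sigma\le s'\le t$ be the zeros of $\gamma$ nearest to $\sigma$, and let $\ell=s'-s$. The path does not touch the boundary in $(s,s')$. So \eqref{eq:zeros} and Lemma~\ref{lem:exc} give
\[
Q(s)\ge Q(s')+\kappa\ell+c_0\mu(\ell).
\]
In particular, $s$ belongs to the set defining $N(\sigma)$. Using \eqref{eq:zeros} on $[s',t]$, we obtain
\[
X(\sigma,t)\le X(\sigma,s')+X(s',t)\le C_0\mu(\ell)+\kappa\ell+Q(s')\le\frac{C_0}{c_0}Q(s)\le N(\sigma).
\]
Finally, stationarity implies that $\liminf_{n\to\infty}N(-n)<+\infty$ almost surely. Since $X(\sigma,t)-X(\sigma,0)$ is bounded in $\sigma$, the existence of $\gamma$ forces $\Lambda<+\infty$.
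\end{proof}

Let us call a global solution {\sl critical} if each of its one-sided minimizers either is recurrent or comes from infinity with energy $\kappa$.

\begin{lemma}\label{lem:crit}
The following statements hold with probability $1$.
\begin{enumerate}
\item Let $U$ be a global solution with $U(t,0)/t\to-c$ as $t\to\pm\infty$. If $c=\kappa$, then $U$ is critical. Otherwise, $c\in(\kappa,1/2]$ and $u=u_c$.
\item In the outflow and accretion regimes, $\ub$ is the only critical solution. In the resonant regime, the critical solutions are the $u^{(b)}$, and
\begin{equation}\label{eq:infinite}
\lim_{x\to+\infty}\big[\Ub(t,x)-Z_\kappa(t,x)\big]=+\infty .
\end{equation}
\item Part 1 of Theorem~\ref{thm:class} holds.
\end{enumerate}
\end{lemma}

\begin{proof}
If a minimizer for $U$ comes from infinity with energy $\lambda$, then $U-U_\lambda$ is bounded above, by Theorem~\ref{thm:rep}. On the boundary, this difference is $(\lambda-c)t+o(|t|)$ in both time directions, so $\lambda=c$. In the same way, by Lemma~\ref{lem:flux}, a recurrent minimizer can exist only if $c=\kappa$. If $c\ne\kappa$, it follows that every point maximizes $U-U_c$, and so $u=u_c$. This proves Part 1, and it shows that $\Ub$ is critical. We now consider the three regimes in turn.

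In the outflow regime, $\kappa$ is not admissible. So all minimizers for a critical solution $U$ are recurrent, and $U-\Ub$ is constant.

In the accretion regime, no minimizer is recurrent, by Lemma~\ref{lem:rec}. So $U-U_\kappa$ is constant for every critical $U$, and in particular $\ub=u_\kappa$. By \eqref{eq:layer} and Proposition~\ref{prop:max}, $z_\kappa=\ub\ge-u_E=z_0$ for large $r$. Hence $\kappa=0$.

In the resonant regime, choose $s_n\to-\infty$ with $X(s_n,0)\to\Lambda$. By \eqref{eq:Ubar} and the definition of $J_\kappa$,
\[
\Ub(t,x)=\lim_{n\to\infty}\big[-\kappa s_n+A(s_n,0;t,x)\big]-\Lambda\ge Z_\kappa(t,x)+J_\kappa(t,x)-\Lambda .
\]
With \eqref{eq:layer}, this proves \eqref{eq:infinite}. So $\Ub-U_\kappa$ is not bounded above, and all minimizers for $\Ub$ are recurrent. By Theorem~\ref{thm:rep}, a critical solution has the form $\min\{b_*+\Ub,\,b_\kappa+U_\kappa\}$. Conversely, these functions are critical by Part 1. The function $D=\Ub-U_\kappa-Q_\kappa(0)$ vanishes on the boundary, by Lemma~\ref{lem:flux}. It is therefore the integral in \eqref{eq:shock}, and it is nondecreasing in $x$. Up to additive constants, the critical solutions are thus $\min\{\Ub,\,b+Q_\kappa(0)+U_\kappa\}$ with $b\in[0,+\infty]$. Their velocities are the $u^{(b)}$.
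\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Part 1 has just been proved. In the resonant regime, the $u^{(b)}$ are global solutions, and they are stationary by \eqref{eq:shock}. By \eqref{eq:infinite},
\begin{equation}\label{eq:b}
\int_{r_*}^{+\infty}a^{-2}\big(u^{(b)}-u_\kappa\big)(t,r)\,dr=b,\qquad t\in\R,
\end{equation}
so they are distinct.

Now let $u$ be any stationary solution, and let $U$ be its potential. The increment $U(t,0)-U(s,0)$ is a function of $u(s)$ and $\phi|_{[s,t]}$. So $U(\cdot,0)$ is Lipschitz with stationary increments. By Birkhoff's theorem, $U(t,0)/t$ has the same limit $-c$ at $\pm\infty$, and $c$ is shift invariant. Lemma~\ref{lem:crit} then identifies $u$. The parameter $b$ is shift invariant by \eqref{eq:b}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
The claim about $u_\lambda$ is \eqref{eq:layer}. It also settles the accretion regime, where $\ub=u_0$ and $\nu=0$. In the other two regimes, fix $t$ and let $x\to+\infty$. For $\lambda\in(0,1/2]$, the outgoing characteristic of energy $\lambda$ and Lemma~\ref{lem:flux} give
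\[
\Ub(t,x)\le\Ub(t-T_\lambda(x),0)+W_\lambda(x)-\lambda T_\lambda(x)=\frac{\lambda+\kappa}{\sqrt{2\lambda}}\,x+o(x).
\]
Optimizing in $\lambda$, we obtain $\Ub(t,x)\le\nu x+o(x)$.

A minimizer $\gamma$ ending at $(t,x)$ is recurrent. Let $t-\ell$ be its last zero, and put $\xi=x/\ell\le L$. Then $\ell\to+\infty$, and Lemma~\ref{lem:flux} and \eqref{eq:lower} give
\[
\kappa\ell+o(\ell)+\frac{x^2}{2\ell}\le\Ub(t,x)\le\nu x+o(x).
\]
After division by $\ell$, this reads $(\xi-\nu)^2\le o(1)$. By Lemma~\ref{lem:exc}(2), the positive part of the energy of the last arc tends to $\kappa$. Since $V(x)\to0$, we get $|\dot\gamma(t)|\to\nu$. As $\ub\ge-u_E$ and $a\to1$, we conclude that $\ub(t,r)\to\nu$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:basin}}

Let $W$ be the potential of $w$ with $W(0)=0$. Write $U^s(t,\cdot)=\Psi^{s,t}W$ and $T=-s$, and let $F$ be the free solution with initial potential $W$. Since $W(x(r))-\int_{r_*}^rw=O(\log r)$, the numbers $m_\pm=m_\pm(w)$ are the lower and upper limits of $W(y)/y$. Set $\beta_\lambda=W+W_\lambda$, so that $\beta_\kappa(x(r))=I(r)$. By \eqref{eq:calib},
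\begin{equation}\label{eq:k}
k_\lambda(T,x):=F(T,x)+\lambda T+W_\lambda(x)=\min_{\gamma(T)=x}\Big\{\beta_\lambda(\gamma(0))+\frac12\int_0^T\big(\dot\gamma+p_\lambda(\gamma)\big)^2d\tau\Big\}.
\end{equation}
We will also use the bound
\begin{equation}\label{eq:upper}
U^s(t,x)\le U^s(t,0)+W_{1/2}(x)\le S(s,t)+W_{1/2}(x).
\end{equation}

\medskip\noindent 1. {\sl If $m_-\ge-\nu$, then all limit points are critical.}
Let $U$ be the limit of $U^{s_n}-U^{s_n}(0,0)$, where $s_n\to-\infty$. Suppose that a minimizer for $U$ comes from infinity with energy $\lambda\ne\kappa$. Then $\lambda>\kappa$, because $\lambda$ is admissible. At an interior point $(t,x)$ of its infalling part, $\del_xU(t,x)=-p_\lambda(x)$. So the minimizers for $U^{s_n}$ ending at $(t,x)$ have terminal velocities tending to $-p_\lambda(x)$. For large $n$, they are infalling characteristics on the whole of $[s_n,t]$, with energies tending to $\lambda$. By Lemma~\ref{lem:exc}(2), they start from points $y_n\sim\xi|s_n|$, where $\xi=\sqrt{2\lambda}>\nu$. By \eqref{eq:lower} and \eqref{eq:upper},
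\[
\Big(-\nu\xi+\frac{\xi^2}2\Big)|s_n|-o(|s_n|)\le U^{s_n}(t,x)\le-\frac{\nu^2}{2}|s_n|+o(|s_n|).
\]
Hence $(\xi-\nu)^2\le0$, which is a contradiction. In view of Lemma~\ref{lem:crit}, this proves Part 3(a) and the sufficiency in Part 2.

\medskip\noindent 2. {\sl Convergence in $d$ in the outflow regime.}
Assume $m_-\ge-\nu$, and fix $R>0$ and a sequence $s_n\to-\infty$. Let $\gamma_n$ be minimizers for $U^{s_n}$ ending at $(0,R)$. By Step 1, a subsequence converges to a one-sided minimizer for $\Ub$. The latter is recurrent, so it vanishes at some time $\tau<-1$. If $\gamma_n>0$ on $[\tau-1,\tau+1]$, then $\ddot\gamma_n=V'(\gamma_n)\le-\delta$ there, with $\delta>0$ independent of $n$. This gives $\gamma_n(\tau)\ge\delta/2$, which is false for large $n$. So $\gamma_n$ touches the boundary, and Lemma~\ref{lem:comp}(3) shows that $U^{s_n}(0,\cdot)-\Ub(0,\cdot)$ is constant on $[0,R]$. As the sequence was arbitrary, the same holds for all sufficiently negative $s$.

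\medskip\noindent 3. {\sl An obstruction to convergence.}
Let $\lambda$ be admissible, and suppose that $\beta_\lambda$ does not tend to $+\infty$. We claim that there is a constant $K$ such that, for every $x$, there is a deterministic sequence $s_n\to-\infty$ with
\begin{equation}\label{eq:obstr}
U^{s_n}(0,x)-U^{s_n}(0,0)+W_\lambda(x)\le K+Q_\lambda(0).
\end{equation}
We have $U^s(0,x)\le F(T,x)$. Also, \eqref{eq:first} and the bound $S(\tau,0)\ge-Q_\lambda(0)-\lambda|\tau|$ give
\[
U^s(0,0)\ge\min_{\ell\le T}k_\lambda(\ell,0)-\lambda T-Q_\lambda(0).
\]
It is therefore enough to find $T_n\to+\infty$ with $k_\lambda(T_n,x)-\min_{\ell\le T_n}k_\lambda(\ell,0)\le K$. Using an infalling characteristic in \eqref{eq:k}, we see that
\begin{equation}\label{eq:kbeta}
k_\lambda\big(T_\lambda(y)-T_\lambda(x),x\big)\le\beta_\lambda(y),\qquad y\ge x .
\end{equation}
If $\beta_\lambda$ is bounded below, then $k_\lambda\ge\inf\beta_\lambda$, and \eqref{eq:kbeta} proves the claim with $K=\liminf\beta_\lambda-\inf\beta_\lambda+1$. Otherwise $k_\lambda(\cdot,x)$ is continuous and unbounded below. We then choose $T_n\to+\infty$ such that
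\[
k_\lambda(T_n,x)=\min_{\ell\le T_n}k_\lambda(\ell,x)\le\min_{[0,x]}\beta_\lambda .
\]
A path that ends at $0$ at a time $\ell\le T_n$ either starts in $[0,x]$ or passes through $x$. By \eqref{eq:k}, $k_\lambda(\ell,0)\ge k_\lambda(T_n,x)$ in both cases. So the claim holds with $K=0$.

If $m_-<-\nu$, apply the claim with $\lambda\in(\kappa,m_-^2/2)$. Since $\Ub(0,\cdot)+W_0$ is nondecreasing, $\Ub(0,x)+W_\lambda(x)\to+\infty$. For large $x$, \eqref{eq:obstr} is then incompatible with convergence to $\ub(0)$. This completes Part 2.

In the resonant regime, if $I$ does not tend to $+\infty$, apply the claim with $\lambda=\kappa$. By \eqref{eq:infinite}, there is a deterministic $x$ such that $\Ub(0,x)+W_\kappa(x)\ge K+Q_\kappa(0)+1$ with probability at least $1/2$. This proves the negative statement in Part 3(b).

\medskip\noindent 4. {\sl Attraction in the resonant regime.}
Here every boundary point is the endpoint of a recurrent minimizer. By Lemma~\ref{lem:rec}, the stationary process
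\begin{equation}\label{eq:Y}
Y(s)=\sup_{t\ge s}X(s,t)\ge0
\end{equation}
is finite. It is Lipschitz. If $\kappa=0$, subadditivity gives $Y(s)\le Y(t)+C_0(t-s)^{1/3}$ for $s<t$. By Lemma~\ref{lem:tanny},
\begin{equation}\label{eq:Ysmall}
Y(-T)=o\big(\kappa T+T^{1/3}\big)\qquad\text{almost surely.}
\end{equation}
Fix $R>0$, and suppose that
\begin{equation}\label{eq:sync}
Y(-T)+W_{1/2}(R)+W_\kappa(R)<k_\kappa(T,R).
\end{equation}
Then $U^s(0,R)<F(T,R)$ by \eqref{eq:upper}, so the minimizers for $U^s$ ending at $(0,R)$ touch the boundary. For large $T$, a minimizer for $\Ub$ ending at $(0,R)$ also touches the boundary during $[s,0]$. By Lemma~\ref{lem:comp}(3), the two velocities then coincide for $x\le R$.

It remains to verify \eqref{eq:sync}. Let $y$ and $H$ be the starting point and the maximum of an optimal path for $k=k_\kappa(T,R)$. By \eqref{eq:lower},
\begin{equation}\label{eq:two}
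k\ge\beta_\kappa(y)+2\big(W_\kappa(H)-W_\kappa(y)\big),\qquad k\ge\beta_\kappa(y)-W_\kappa(H)+\big(\kappa+V(H)\big)T .
\end{equation}
Suppose that $\beta_\kappa\to+\infty$. The first bound tends to $+\infty$ with $H$, uniformly in $y\le H$. The second tends to $+\infty$ with $T$ when $H$ is bounded. Hence $k\to+\infty$. The law of $Y(-T)$ does not depend on $T$, so \eqref{eq:sync} holds with probability tending to $1$. This completes Part 3(b).

Under the hypothesis of Part 3(c), we have $\beta_\kappa\ge\delta W_\kappa-K$ for some $\delta\in(0,1]$ and some $K$. The first bound in \eqref{eq:two} then gives $k\ge\delta W_\kappa(H)-K$. Add $2/\delta$ times this inequality to the second bound. By Lemma~\ref{lem:exc},
\[
(1+2/\delta)(k+K)\ge W_\kappa(H)+\big(\kappa+V(H)\big)T\ge\kappa T+c_0\mu(T).
\]
By \eqref{eq:Ysmall}, condition \eqref{eq:sync} holds for all large $T$. This proves Part 3(c).

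\medskip\noindent 5. {\sl Sufficiency in Part 1.}
Let $\xi=\sqrt{2\lambda}>\nu$, and assume that $W(y)/y\to-\xi$. We first consider the free solution. Since $V$ is strictly decreasing, replacing a non-concave path by its least concave majorant lowers its free action. So a free minimizer ending at $(T,x)$, with $x>0$, is concave, and it is therefore a single characteristic. Let $y_T\le x+LT$ be its starting point. Comparison with the infalling characteristic of energy $\lambda$ gives
\[
-\xi y_T+\frac{y_T^2}{2T}-o(T)\le F(T,x)\le-\frac{\xi^2}{2}T+o(T).
\]
Hence $y_T/T\to\xi$. By Lemma~\ref{lem:exc}(2), the terminal velocity tends to $-p_\lambda(x)$. Now Lemma~\ref{lem:basic}, applied with $g\equiv0$, yields
\begin{equation}\label{eq:free}
F(T+t,x)-F(T,0)\to Z_\lambda(t,x)\qquad\text{locally uniformly in }(t,x).
\end{equation}
Fix $\lambda'\in(\kappa,\lambda)$. Since $F(T+1,0)-F(T,0)\to-\lambda$, there is $K$ such that $F(T+\tau,0)-F(T,0)\ge\lambda'|\tau|-K$ whenever $-T\le\tau\le0$. By \eqref{eq:first},
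\[
U^s(t,x)-F(T,0)=\min\Big\{F(T+t,x)-F(T,0),\ \inf_{s\le\tau\le t}\big[F(T+\tau,0)-F(T,0)+A(\tau,0;t,x)\big]\Big\}.
\]
Since $A(\tau,0;t,x)=-\kappa|\tau|+o(|\tau|)$, the bracket tends to $+\infty$ as $\tau\to-\infty$, uniformly in $T$. So only a bounded range of $\tau$ matters. By \eqref{eq:free} and \eqref{eq:Ulambda}, the right-hand side converges to $U_\lambda(t,x)$.

\medskip\noindent 6. {\sl Necessity in Part 1.}
Suppose that $\Phi^{s,0}w\to u_\lambda(0)$. By \eqref{eq:layer}, we may fix $x>0$ near which $U_\lambda(0,\cdot)=Z_\lambda(0,\cdot)$. As in Step 1, for large $T$ a minimizer for $U^s$ ending at $(0,x)$ is an infalling characteristic. Its energy $\lambda_T$ tends to $\lambda$, and its starting point satisfies $y_T\sim\xi T$, where $\xi=\sqrt{2\lambda}$. It avoids the boundary, so it is also a minimizer for $F(T,x)$.

Rescale this path linearly in time, to a duration $T'$. The kinetic part of its action is multiplied by $T/T'$ and the potential part by $T'/T$. This gives an upper bound for $F(T',x)$ which is exact at $T'=T$ and has derivative $-\lambda_T$ there. So $\del_TF(T,x)=-\lambda_T$ for almost every large $T$, and $F(T,x)=-\lambda T+o(T)$. By \eqref{eq:calib}, the action of the path is
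\[
W_{\lambda_T}(y_T)-W_{\lambda_T}(x)-\lambda_TT=\lambda T+o(T).
\]
Hence $W(y_T)=-\xi^2T+o(T)$. Since $W$ is Lipschitz and $y_T\sim\xi T$, we conclude that $W(y)/y\to-\xi$. The proof of Theorem~\ref{thm:basin} is complete. \qed

\subsection{The integrated fluid density}

Following \cite{BL}, the density is defined by transport. At a point where the potential is differentiable, follow the characteristic with velocity $u(t,r)$ backward in time. If it reaches $r_*$ at a time $t_*(t,r)$ later than the initial time, then $v(t,r)=\psi(t_*(t,r))$. Otherwise, $v(t,r)$ is the value of the initial density at the foot of the characteristic.

\begin{theorem}[Synchronization of the density]\label{thm:v}
The following holds with probability $1$.
\begin{enumerate}
\item In the outflow and resonant regimes, the time $t_*$ associated with $\ub$ is finite, and $\vb=\psi(t_*)$ is the only global density carried by $\ub$. The pair $(\ub,\vb)$ is stationary. Suppose that $\Phi^{s,0}w\to\ub(0)$ in $d$. Then, for every initial density and every $R>r_*$, the solution of \eqref{eq:model} started at a sufficiently negative time coincides with $(\ub,\vb)$ almost everywhere on $\{0\}\times[r_*,R]$.
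\item In the accretion regime, the density is not synchronized. For $w=-u_E$, a constant initial density is still present at time $0$ for all $r$ beyond a radius which does not depend on the initial time.
\end{enumerate}
\end{theorem}

\begin{proof}
1. The first claims hold because all minimizers for $\Ub$ are recurrent. Let $\tau$ be a zero of a minimizer for $\Ub$ ending at time $0$ at the radius $R$. The crossing argument of Lemma~\ref{lem:comp}(3) gives $t_*(0,r)\ge\tau$ for almost every $r\le R$. Once $s<\tau$ and $\Phi^{s,0}w=\ub(0)$ on $[r_*,R]$, the two solutions have the same backward characteristics from this interval. They therefore have the same density on it.

2. We have $U_0(0,\cdot)\le\Psi^{s,0}Z_0(s,\cdot)\le Z_0(0,\cdot)$. By \eqref{eq:layer}, $\Phi^{s,0}w=-u_E$ beyond a radius independent of $s$. The backward characteristics from this region never reach the boundary.
\end{proof}

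\section{Concluding remarks}\label{sec5}

\subsection{A criterion excluding resonance}

Periodic forcing with a uniform random phase is resonant whenever $\rho<0$. Indeed, $\Ub(t,0)+\kappa t$ is then periodic, so $X(s,0)$ is bounded below, and the accretion regime is excluded by Theorem~\ref{thm:class}. In contrast, a very weak form of independence between past and future rules out resonance.

\begin{proposition}\label{prop:nores}
Let $\phi^*$ be the essential supremum of $\phi$. Suppose that there is $t_0\ge0$ such that
\[
\Pp\big(B\cap\{\phi\ge\phi^*-\eps\ \text{ a.e.\ on }[-T,0]\}\big)>0
\]
for all $\eps,T>0$ and all events $B$ of positive probability determined by $(\phi(t))_{t\ge t_0}$. Then the forcing is resonant if and only if $\phi$ is almost surely equal to a constant in $[u_E(r_*),1)$.
\end{proposition}

The hypothesis holds with $t_0=1$ if $\phi$ is a function of a stationary irreducible continuous-time Markov chain with finitely many states. It also holds if
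\begin{equation}\label{eq:iid}
\phi(t)=\xi_{\lfloor t+\eta\rfloor},
\end{equation}
where the $\xi_j$ are i.i.d.\ and $\eta$ is an independent uniform variable on $[0,1)$.

\begin{proof}
If $f$ is a nonnegative constant, then $S(s,t)=-f\,(t-s)$ and $\Lambda=0$. Conversely, assume resonance, and write $Q=Q_\kappa$. The variable $Y(t_0)$ in \eqref{eq:Y} is finite and is determined by the forcing after $t_0$. Choose $K$ such that both $B=\{Y(t_0)\le K\}$ and $\{Q(0)\le K\}$ have positive probability. By ergodicity, almost surely $Q(t)\le K$ for some $t>t_0$. So \eqref{eq:Qsub} gives $Q(t_0)\le K+Y(t_0)$. Since $Q$ is Lipschitz, $Q(0)$ is essentially bounded on $B$. But $Q(0)\ge\int_{-T}^0(f-\kappa)$ for every $T$. The hypothesis therefore forces $f\le\kappa$ almost surely.

It follows that $X\ge0$ and $Q\equiv0$. By \eqref{eq:zeros}, a recurrent minimizer must stay on the boundary between any two of its zeros, with $f=\kappa$ almost everywhere there. So $f=\kappa$ on a half-line, and by ergodicity $f=\kappa\ge0$ almost surely.
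\end{proof}

\subsection{Examples with vanishing time constant}

Staying on the boundary gives $\rho\le-\E f$, as observed in \cite[Corollary 5.3]{BL}. So a non-constant forcing of the form \eqref{eq:iid} with $\E f>0$ is in the outflow regime, with $\rho<0$. The constant $\phi=u_E(r_*)$ is resonant, with $\rho=0$. The following examples show that the other two regimes also occur with $\rho=0$, even if the boundary emits particles above the escape velocity.

\begin{proposition}
\
\begin{enumerate}
\item There is $\eps=\eps(M,r_*)>0$ such that every forcing \eqref{eq:iid} with $\Pp(\xi_0>0)\le\eps$ is in the accretion regime.
\item There is a stationary ergodic forcing in the outflow regime with $\rho=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. Since $S$ is Lipschitz, we may take $\eta=0$. A path realizing $S(-n,0)$ is $L$-Lipschitz, by \eqref{eq:cone}. Mark the unit intervals $[j,j+1]$ on which $\xi_j>0$ and the path touches the boundary. If there are $k$ of them, they separate $[-n,0]$ into $k+1$ stretches, of lengths $n_0,\dots,n_k\ge0$. The action of a marked interval is at least $-1/2$. On each stretch the action is free and the endpoints lie in $[0,L]$, so the action is at least $c_0\mu(n_i)-2W_0(L)$. Let $K=\sum_{j\ge0}e^{2W_0(L)-c_0\mu(j)}<+\infty$. Summing over all possible markings, we get
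\[
\E\sum_{n\ge1}e^{-S(-n,0)}\le\sum_{k\ge0}(\eps\sqrt e)^kK^{k+1}.
\]
This is finite for small $\eps$. Then $S(-n,0)\to+\infty$, so $\rho=0$ and $\Lambda=+\infty$.

2. Let $K\ge2$ be large. For $k\ge1$, choose $P_k\in[K8^k,2K8^k]$ so that the numbers $1/P_k$ are rationally independent. Let $B_k=\eta_k+P_k\Z+[0,2^k]$, where the $\eta_k$ are independent and uniform on $[0,P_k]$. Take $\phi$ equal to a constant in $(u_E(r_*),1)$ on $\bigcup_kB_k$, and to $0$ elsewhere. This forcing is a function of an ergodic linear flow on an infinite torus. On $\bigcup_kB_k$, the function $f$ equals a constant $f_1>0$. Define
\[
h(t)=\sum_{k\ge1}\int_0^t\Big(\frac{2^k}{P_k}-\ONE_{B_k}\Big)d\tau .
\]
This function is absolutely continuous, and its increments have mean zero. For $K$ large, $h'\le-f$ almost everywhere, and
\[
h(t+\ell)-h(t)\le\sum_{k\ge1}\min\big(2^k,4^{-k}\ell/K\big)\le c_0\mu(\ell).
\]
Decompose a path into its zero set and its excursions. Lemma~\ref{lem:exc} then gives $S(s,t)\ge h(t)-h(s)$. Taking expectations, we find $\rho=0$.

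Now choose $\delta\in(0,1)$ with $C_0\delta^{1/3}<f_1$. For each $k$, consider the event that a component of $B_k$ ends in $[-\delta8^k,0]$. These events are independent and have probabilities at least $\delta/(2K)$, so infinitely many of them occur. If $s_k$ is the left endpoint of such a component, then $S(s_k,0)\le(C_0\delta^{1/3}-f_1)2^k$. Hence $\Lambda=-\infty$.
\end{proof}

\subsection{Remaining questions}

The classification in Theorem~\ref{thm:class} is complete in all three regimes, and so is the description of the basins away from resonance. In the resonant regime, we have found the exact basin of $\ub$ only for convergence in probability. For almost sure convergence, a gap remains between the necessary condition in Theorem~\ref{thm:basin}(3b) and the sufficient condition in (3c). By \eqref{eq:sync}, this gap disappears when the process $Y$ is bounded. We have also not described the basins of the solutions $u^{(b)}$ with $b<+\infty$.

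\end{document}
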